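\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Comment}[section]
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tend}{\hfill$\blacksquare$}

\title{Broadcast Channels with Interactive Decoders:\\ Capacity Results and the Number of Conference Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common message is sent over a discrete memoryless broadcast channel whose two receivers confer for $K$ rounds, over noiseless links of finite capacity, before decoding. We first determine exactly when the cut-set bounds at both receivers can be met. The criterion is single-letter. It holds for every $K$, including $K=\infty$, on a class that contains all channels with conditionally independent outputs and all channels with positive transition probabilities. We then show that no finite number of rounds suffices to achieve capacity. For binary-input channels in this class, this happens at suitable link capacities whenever neither receiver is less noisy than the other. Finally, we show that for every $K$, one additional round can raise the capacity from arbitrarily close to zero to one bit.
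\end{abstract}

\section{Introduction}

\subsection{Motivation}
Two receivers that hear noisy versions of one transmission can gain by talking to each other before they decode. When the links between them are slow, they must decide what to say and how often to take turns. For encoders the second question has a simple answer: Willems \cite{Wil} showed that one exchange achieves the capacity region of the multiple access channel with conferencing encoders. For decoders it has not been clear whether a long conversation increases capacity, or only makes up for weaknesses of the known short schemes. This paper settles that question.

\subsection{The Broadcast Channel with Conferencing Receivers}
Draper, Frey and Kschischang \cite{DFK} introduced interactive decoding of a common message. They showed on erasure channels that a multi-round scheme improves on a natural short one. Dabora and Servetto \cite{DS} formulated the general problem, solved the physically degraded case, and gave one-step and two-step schemes for a common message. They allowed each receiver one conference message, and identified longer conferences, and computable rates for them, as a difficulty. Achievable rates for many rounds appeared in \cite{DS2}. Farsani and Yu \cite{FY} derived an outer bound for any number of rounds and found the capacity of several semi-deterministic classes.

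In these works the benefit of more rounds is a comparison between schemes, and the solved cases need at most one message in each direction. Rounds are known to affect the multiplexing gain of a long chain of interfering users \cite{WTS}. To our knowledge, no two-receiver channel was known to need more than one message in each direction.

\subsection{Interactive Decoding: Relaying Combined with Interactive Computation}
Each receiver is a relay for the other, and our code applies decode-and-forward \cite{CEG} to the layers of a superposition code. Our converse builds on an idea from the one-way relay channel: a relay message that carries little noise can also be decoded from an independent copy of the relay's observation. This idea goes back to Zhang \cite{Zha} and was developed in \cite{WOX,LO}; see \cite{EGN} for a different strengthening of the cut-set bound. The new point here is a form of the argument whose error term does not grow with the number of rounds. We combine it with the sum identity of Csisz\'ar and K\"orner \cite{CK}.

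Infinitely many rounds are known to help in distributed function computation. Our description of the limit by two concavity conditions is modeled on Ma and Ishwar \cite{MI}. A $K^{-2}$ convergence law, like the one in our example, was found for the AND function in \cite{BGPW}. Those results concern i.i.d.\ sources. In our problem the codebook is part of the design, and the receivers can exploit it while they confer.

\subsection{Main Contributions and Organization}
\begin{itemize}
\item For every $K$ we give inner and outer bounds in terms of one single-letter function $F_K$. On all indecomposable channels (Definition~\ref{def:ind}) they determine exactly when both receiver cuts are tight, and they give the capacity in that range.
\item We prove that no finite number of rounds achieves capacity in general. This is so for every indecomposable binary-input channel in which neither receiver is less noisy. For binary inputs we find $F_\infty$ in closed form. On the binary skew-symmetric channel the cut-set rate is achievable exactly up to link capacity $C^*=\frac14\log\frac43$, and achieving it at $C<C^*$ takes $\Theta((C^*-C)^{-1/2})$ rounds.
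\item For every $K$ we construct channels on which $K+1$ rounds beat $K$ rounds by an arbitrarily large factor.
\end{itemize}
Section~\ref{sec:def} contains the definitions. Sections~\ref{sec:cap}, \ref{sec:inf} and~\ref{sec:one} prove the three results, and Section~\ref{sec:con} concludes.

\section{Definitions and Notations}
\label{sec:def}
All alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy function. The channel is $p(y_1,y_2|x)$, and receiver $R_{xj}$ observes $Y_j$. For an input distribution $p$ we write $I_j(p)=I(X;Y_j)$. Let $j(k)=1$ for odd $k$ and $j(k)=2$ for even $k$. In round $k$, receiver $j(k)$ is the \emph{speaker} and the other receiver is the \emph{listener}.

\begin{definition}
A \emph{$K$-round conference} consists of messages $W_k\in\mW_k$, $1\le k\le K$, where $W_k$ is a function of $(Y^n_{j(k)},W^{k-1})$. It is \emph{$(C_{12},C_{21})$-admissible} if
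\[
\sum_{k\text{ odd}}\log|\mW_k|\le nC_{12},\qquad \sum_{k\text{ even}}\log|\mW_k|\le nC_{21}.
\]
\end{definition}
Messages may be empty, so a conference opened by $R_{x2}$ is included at the cost of one round. The two-step conference of \cite{DS} is the case $K=2$.

\begin{definition}
A \emph{code} of rate $R$ maps a uniform message $M\in\{1,\dots,2^{nR}\}$ to $X^n$. After an admissible conference, $R_{xj}$ estimates $M$ from $(Y_j^n,W^K)$. An error occurs if either estimate is wrong. The \emph{capacity} $\Ca_K$ is the supremum of the rates achievable with vanishing average error probability $P_e^{(n)}$. For $\Ca_\infty$ the number of rounds is unrestricted and may grow with $n$.
\end{definition}
Randomization does not reduce the average error probability, so all maps are deterministic. The cut-set bound \cite{DS} is
\[
\Ca_\infty\le\max_p\min\{I_1(p)+C_{21},\ I_2(p)+C_{12},\ I(X;Y_1,Y_2)\}.
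\]
We call the first two terms the \emph{receiver cuts}.

\begin{definition}
\label{def:ind}
The channel is \emph{indecomposable} if, for every $x$, the pairs $(y_1,y_2)$ with $p(y_1,y_2|x)>0$ are the edges of a connected bipartite graph.
\end{definition}
This includes every channel with $p(y_1,y_2|x)=p(y_1|x)p(y_2|x)$ and every channel with positive transition probabilities.

\begin{definition}
A \emph{$K$-layering} of $X\sim p$ is a tuple $V^K$ that determines $X$ and satisfies the Markov chain $V^K-X-(Y_1,Y_2)$. Its \emph{rate} is
\[
\rho=\sum_{k=1}^K I(V_k;Y_{j(k)}|V^{k-1}).
\]
Let $F_K(p)$ be the supremum of $\rho$ over $K$-layerings, and let $F_\infty(p)=\sup_KF_K(p)$.
\end{definition}

Let $P_k$ be the conditional law of $X$ given $V^k$. Then $P_0=p,P_1,\dots,P_K$ is a martingale that ends at a vertex of the simplex. Every such finitely valued martingale comes from a layering, namely $V_k=P_k$. Moreover,
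\begin{equation}
\label{eq:mart}
I(V_k;Y_j|V^{k-1})=\E\big[I_j(P_{k-1})-I_j(P_k)\big].
\end{equation}
For $K\ge2$ we have $\max(I_1,I_2)\le F_K\le H(X)$. The next lemma is proved in Appendix~\ref{app:F}.

\begin{lemma}
\label{lem:F}
(a) For finite $K$ the supremum defining $F_K(p)$ is attained, with each $V_k$ taking at most $|\mX|$ values.

(b) $F_\infty$ is the smallest nonnegative function $F$ on the simplex for which $F-I_1$ and $F-I_2$ are both concave.

(c) $F_K$ is upper semicontinuous for every $K\le\infty$.
\end{lemma}

\section{Capacity When Both Receiver Cuts Are Tight}
\label{sec:cap}
The following two theorems are the main results of this section.

\begin{theorem}
\label{thm:bounds}
Let $2\le K\le\infty$.

(a) For every discrete memoryless broadcast channel,
\[
\Ca_K\ge\max_p\min\{I_1(p)+C_{21},\ I_2(p)+C_{12},\ F_K(p)\}.
\]

(b) For every indecomposable channel there is a continuous function $g$ with $g(0)=0$, depending only on the channel, such that
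\[
\Ca_K\le\min\{I_1(p)+C_{21}-w_1,\ I_2(p)+C_{12}-w_2,\ F_K(p)+g(w_1+w_2)\}
\]
for some $p$ and some $w_1,w_2\ge0$.
\end{theorem}

For $0<\lambda<1$ let $\Gamma_\lambda=\max_p[\lambda I_1(p)+(1-\lambda)I_2(p)]$, and let $\mP_\lambda$ be the set of maximizers.

\begin{theorem}
\label{thm:char}
Let the channel be indecomposable, $2\le K\le\infty$ and $0<\lambda<1$. The cut-set inequality
\begin{equation}
\label{eq:cut}
\Ca_K\le\Gamma_\lambda+\lambda C_{21}+(1-\lambda)C_{12}
\end{equation}
holds with equality if and only if some $p\in\mP_\lambda$ satisfies
\begin{equation}
\label{eq:crit}
I_1(p)+C_{21}=I_2(p)+C_{12}\le F_K(p).
\end{equation}
\end{theorem}

\subsection{Achievability Proof}

\subsubsection{Overview of Coding Strategy}
The transmitter superimposes $K$ layers. In round $k$ the speaker decodes layer $k$ and sends just enough bits for the listener to decode it too. Both then know the first $k$ layers, and they exchange roles. It suffices to treat finite $K$.

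\subsubsection{Details of Coding Strategy}
Fix $p$ and a layering that attains $F_K(p)$. Put
\[
a_k=I(V_k;Y_{j(k)}|V^{k-1}),\qquad b_k=I(V_k;Y_{3-j(k)}|V^{k-1}).
\]
We have $a_k\ge b_k$. Otherwise we could merge $V_k$ into an adjacent layer, leave layer $k$ empty, and raise the rate by $b_k-a_k$. Fix $\eta>0$.

\paragraph{Code Generation}
Write $M=(M_1,\dots,M_K)$, where $M_k$ has rate $(a_k-\eta)^+$. For each $m^k$ draw $v_k^n(m^k)$ symbol by symbol from $p(v_k|v^{k-1})$, given the codewords of the earlier layers. Assign the values of $M_k$ independently and uniformly to $\lfloor2^{n(a_k-b_k)}\rfloor$ bins.

\paragraph{Encoding Procedure}
The transmitter sends the sequence $x^n$ determined symbol by symbol by the $K$ selected codewords.

\paragraph{Decoding Procedure}
In round $k$ the speaker finds the unique $m_k$ whose codeword is jointly typical with its output and the earlier layers. It sends the bin index of $m_k$. The listener performs the same search inside that bin.

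\subsubsection{Analysis of the Probability of Error}
The true codewords are typical with probability tending to one. Suppose the earlier layers were decoded correctly, and choose the typicality parameter small enough. By the joint typicality lemma \cite{EK}, a wrong $m_k$ passes the speaker's test with probability at most $2^{-n(a_k-\eta/2)}$. It passes the listener's test and lies in the right bin with probability at most
\[
2^{-n(b_k-\eta/2)}\cdot2^{1-n(a_k-b_k)}.
\]
The union bound gives $P_e^{(n)}\to0$, and we let $\eta\to0$.

With $\rho=\sum_ka_k$, the chain rule gives
\[
\sum_{k\text{ odd}}(a_k-b_k)=\rho-I_2(p),\qquad\sum_{k\text{ even}}(a_k-b_k)=\rho-I_1(p).
\]
Hence rate $\rho$ is achievable with link capacities $(\rho-I_2(p),\rho-I_1(p))$ when $\rho=F_K(p)$. The same holds when $\rho=\max(I_1(p),I_2(p))$, using one layer decoded by the better receiver. Time-sharing covers all $\rho$ in between. A rate $R\le\max(I_1(p),I_2(p))$ needs only one layer and a bin index of rate $(R-\min(I_1(p),I_2(p)))^+$ from the better receiver. This proves Theorem~\ref{thm:bounds}(a). \tend

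\subsection{Converse Proof}
Take codes with $R\to\Ca_K$ and $P_e^{(n)}\to0$. Within the proof, $K$ is the number of rounds of the code at hand. Let $\Pi=W^K$, let $Q$ be a uniform time index, and let $p_n$ be the law of $X_Q$. Put
\[
\epsilon_n=\tfrac1n+P_e^{(n)}R,\qquad w_j=\tfrac1nH(\Pi|X^n,Y_j^n).
\]
Thus $w_j$ is the rate spent on telling $R_{xj}$ about the other receiver's noise.

\subsubsection{The Receiver Cuts}
Given $Y_1^n$, the transcript is determined by the even-numbered messages, so $H(\Pi|Y_1^n)\le nC_{21}$. By Fano's inequality,
\begin{equation}
\label{eq:c1}
n(R-\epsilon_n)\le I(X^n;Y_1^n)+H(\Pi|Y_1^n)-nw_1\le n\big(I_1(p_n)+C_{21}-w_1\big).
\end{equation}
In the same way,
\begin{equation}
\label{eq:c2}
R-\epsilon_n\le I_2(p_n)+C_{12}-w_2 .
\end{equation}

\subsubsection{The Transcript Is Nearly a Function of the Message}
This is the only step that uses indecomposability. The lemma is proved in Appendix~\ref{app:ind}.

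\begin{lemma}
\label{lem:ind}
For an indecomposable channel there is a constant $\kappa$ such that, for every $n$, every law of $X^n$ and every function $\Pi$ of $(Y_1^n,Y_2^n)$,
\[
H(\Pi|X^n)\le\kappa\big[H(\Pi|X^n,Y_1^n)+H(\Pi|X^n,Y_2^n)\big].
\]
\end{lemma}

Let $\hat M$ be the estimate of the last speaker. Put $V_k=W_k$ for $k<K$ and $V_K=(W_K,\hat M)$. Every $V_k$ is a function of $(Y^n_{j(k)},V^{k-1})$. By Fano's inequality and Lemma~\ref{lem:ind},
\begin{equation}
\label{eq:HV}
H(V^K)\ge n(R-\epsilon_n),\qquad H(V^K|M)\le n\tau^2,\qquad\text{where }\tau^2=\kappa(w_1+w_2)+\epsilon_n .
\end{equation}

\subsubsection{Decoding the Transcript from Fresh Channel Outputs}
We use Marton's inequality \cite{Mar}: if $\mu$ is a product distribution on $n$ coordinates and $\nu$ is any distribution, there is a coupling of the two whose expected Hamming distance is at most $\sqrt{nD(\nu\|\mu)}$.

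Fix $j$. For each value of $(M,V^K)$, let $\nu$ be the conditional law of $Y_j^n$, and let $\mu$ be the law of $Y_j^n$ given $M$ alone, which is a product. The average divergence is $I(V^K;Y_j^n|M)\le n\tau^2$. By Jensen's inequality we obtain a sequence $\tilde Y_j^n$ with two properties:
\begin{itemize}
\item given $(M,V^K)$, it is distributed as a fresh channel output for the input $X^n$;
\item its expected Hamming distance from $Y_j^n$ is at most $n\tau$.
\end{itemize}
Fano's inequality, applied to each coordinate, gives $H(Y_j^n|\tilde Y_j^n)\le n\psi(\tau)$, where
\[
\psi(\tau)=h(\min(\tau,\tfrac12))+\tau\log\max(|\mY_1|,|\mY_2|).
\]
This one bound controls all the messages of $R_{xj}$ together:
\begin{align*}
\sum_{k:\,j(k)=j}H(V_k|V^{k-1},\tilde Y_j^n)
&\stackrel{(a)}{=}\sum_{k:\,j(k)=j}I(V_k;Y_j^n|V^{k-1},\tilde Y_j^n)\\
&\stackrel{(b)}{\le}I(V^K;Y_j^n|\tilde Y_j^n)\le n\psi(\tau).
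\end{align*}
Here (a) holds because these $V_k$ are functions of $(Y_j^n,V^{k-1})$. In (b) we added the nonnegative terms of the other rounds and used the chain rule. Summing over $j=1,2$ gives
\begin{equation}
\label{eq:dec}
H(V^K)\le\sum_{k=1}^KI(V_k;\tilde Y^n_{j(k)}|V^{k-1})+2n\psi(\tau).
\end{equation}
Appending $X^n$ to $V_K$ can only increase the sum. The sum is then the rate $\rho$ of a layering of $X^n$ for the $n$-fold channel.

\subsubsection{Single-Letter Form}
We show that every such layering has $\rho\le nF_K(p_n)$. In this step $Y_j^n$ denotes the fresh outputs, so that $V^K-X^n-(Y_1^n,Y_2^n)$. Regrouping the terms of $\rho$ gives
\begin{equation}
\label{eq:alt}
\rho=I(X^n;Y_1^n)+\sum_{k=1}^{K-1}(-1)^{k+1}\big[I(X^n;Y_2^n|V^k)-I(X^n;Y_1^n|V^k)\big].
\end{equation}
Let $T_i=(Y_1^{i-1},Y_{2,i+1}^n)$. Telescoping, and then using memorylessness, we write each bracket as
\begin{align*}
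&\sum_{i=1}^n\big[I(X^n;T_i,Y_{2,i}|V^k)-I(X^n;T_i,Y_{1,i}|V^k)\big]\\
&\qquad=n\big[I(X_Q;Y_{2,Q}|V^k,T_Q,Q)-I(X_Q;Y_{1,Q}|V^k,T_Q,Q)\big].
\end{align*}
The same variable $T_Q$ serves for every $k$. Also $I(X^n;Y_1^n)\le nI_1(p_n)$. By \eqref{eq:alt} for a single letter, $\rho/n$ is therefore at most the rate of the layering
\[
\big((V_1,T_Q,Q),\,V_2,\dots,V_{K-1},\,X_Q\big)
\]
of $X_Q$. Together with \eqref{eq:HV} and \eqref{eq:dec}, this gives
\begin{equation}
\label{eq:c3}
R-\epsilon_n\le F_K(p_n)+2\psi(\tau).
\end{equation}
If the number of rounds is unrestricted, replace $F_K$ by $F_\infty$. Now pass to a subsequence on which $p_n$, $w_1$ and $w_2$ converge, and apply Lemma~\ref{lem:F}(c). Inequalities \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3} give Theorem~\ref{thm:bounds}(b) with $g(w)=2\psi(\sqrt{\kappa w})$. \tend

\subsection{Proof of Theorem~\ref{thm:char}}
If \eqref{eq:crit} holds, Theorem~\ref{thm:bounds}(a) achieves the common value of the two cuts, which is the right side of \eqref{eq:cut}. Conversely, take $p,w_1,w_2$ from Theorem~\ref{thm:bounds}(b) and average its first two terms with weights $\lambda$ and $1-\lambda$. Equality in \eqref{eq:cut} forces $p\in\mP_\lambda$ and $w_1=w_2=0$, and it forces both terms to equal $\Ca_K$. The third term then gives $\Ca_K\le F_K(p)$. \tend

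\subsection{Discussion}
Theorem~\ref{thm:char} does not cover $\lambda\in\{0,1\}$, where one link has spare capacity. When the two links share a budget, there is no such exception.

\begin{corollary}
Let the channel be indecomposable and $2\le K\le\infty$. Suppose that the only conference constraint is $\sum_k\log|\mW_k|\le nC$. The receiver cuts bound the capacity by
\[
B=\max_p\min\big\{I_1(p)+C,\ I_2(p)+C,\ \tfrac12(I_1(p)+I_2(p)+C)\big\}.
\]
The capacity equals $B$ if and only if $F_K(p)\ge B$ for some maximizer $p$.
\end{corollary}
\begin{IEEEproof}
For sufficiency, apply Theorem~\ref{thm:bounds}(a) with $C_{21}=(B-I_1(p))^+$ and $C_{12}=(B-I_2(p))^+$. These sum to at most $C$.

For necessity, run the converse along a subsequence on which the split of $C$ converges. The resulting $p$ is a maximizer. If $w_1+w_2=0$, we are done. Otherwise $2B<I_1(p)+I_2(p)+C$, so $B=\min_jI_j(p)+C$. Subtracting gives $B<\max_jI_j(p)\le F_K(p)$.
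\end{IEEEproof}

\begin{remark}
The criterion \eqref{eq:crit} depends only on the marginal channels. It can fail without indecomposability. Let $Y_1=Z$ and $Y_2=X\oplus Z$, with $Z$ a fair bit. Then $F_\infty=0$, yet two rounds achieve the cut-set rate $C$ when $C_{12}=C_{21}=C\le1$.
\end{remark}

\begin{remark}
If $I_1-I_2$ is concave, then $F_\infty=I_1$ by Lemma~\ref{lem:F}(b). In particular, take the two independent identical binary symmetric channels considered in \cite{DS}, with crossover probability $q$ and $C_{12}=C_{21}=C$. Then $\Ca_\infty<1-h(q)+C$ for every $C>0$.
\end{remark}

\section{No Finite Number of Rounds Suffices}
\label{sec:inf}
Call two input symbols \emph{ordered} if $I_1-I_2$ is concave or convex on the distributions supported on them. By \cite{vD}, this means that one receiver is less noisy than the other when the input is restricted to these two symbols.

\begin{theorem}
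\label{thm:inf}
Let the channel be indecomposable, with $|\mX|\ge2$ and no two input symbols ordered. Let $p^*$ maximize $F_\infty$ over $\mP_{1/2}$, and set
\[
C_{12}=F_\infty(p^*)-I_2(p^*),\qquad C_{21}=F_\infty(p^*)-I_1(p^*).
\]
Then $\Ca_\infty=F_\infty(p^*)$, and $\Ca_K<\Ca_\infty$ for every finite $K$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:inf}}
Let $A_j=F_\infty-I_j$. These functions are concave and nonnegative, and they vanish at the vertices. By \eqref{eq:mart}, a $K$-layering of rate $\rho$ satisfies
\begin{equation}
\label{eq:loss}
F_\infty(p)-\rho=\sum_{k=1}^K\E\big[A_{j(k)}(P_{k-1})-A_{j(k)}(P_k)\big].
\end{equation}
Every term is nonnegative by Jensen's inequality.

We claim that $F_K(p)<F_\infty(p)$ whenever $K$ is finite and $p$ is not a vertex. Suppose not. By Lemma~\ref{lem:F}(a), some layering makes every term of \eqref{eq:loss} zero. Let $k$ be the first index for which $P_k$ is almost surely a vertex, and let $j=j(k)$. Then $P_{k-1}$ takes a value $q$ that is not a vertex, and $A_j(q)=0$.

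A nonnegative concave function that vanishes at $q$ vanishes on the whole face that has $q$ in its relative interior. On that face, $I_j-I_{3-j}=A_{3-j}$ is concave. Any two symbols in the support of $q$ are therefore ordered, which is a contradiction. This proves the claim.

The distribution $p^*$ exists by Lemma~\ref{lem:F}(c), and Theorem~\ref{thm:char} with $\lambda=\frac12$ gives $\Ca_\infty=F_\infty(p^*)$. The hypothesis implies $\Gamma_{1/2}>0$, so no $p\in\mP_{1/2}$ is a vertex. For all such $p$ we thus have $F_K(p)<F_\infty(p)\le F_\infty(p^*)$. Hence \eqref{eq:crit} fails for every finite $K$. \tend

\subsection{Binary Inputs}
Identify $p$ with $\Pr(X=1)$, and let $J_j=-I_j''$.

\begin{proposition}
\label{prop:bin}
For every binary-input channel,
\[
F_\infty(p)=\int_0^1\big(\min(p,t)-pt\big)\max\{J_1(t),J_2(t)\}\,dt .
\]
\end{proposition}
\begin{IEEEproof}
Call the integral $F(p)$. The same integral with $J_j$ in place of the maximum equals $I_j(p)$. So $0\le F\le I_1+I_2$, and $F$ tends to zero at both endpoints. Since $F''=-\max(J_1,J_2)$, both $F-I_1$ and $F-I_2$ are concave. Lemma~\ref{lem:F}(b) gives $F_\infty\le F$.

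By the same lemma, the second derivative of $F_\infty$, as a measure on $(0,1)$, is at most $-J_j(t)\,dt$ for both $j$. Hence $F_\infty-F$ is concave on $(0,1)$. Its limits at the endpoints are nonnegative, so it is nonnegative.
\end{IEEEproof}

For indecomposable binary-input channels we thus have a dichotomy. If one receiver is less noisy, then $F_\infty=\max(I_1,I_2)$, and a single message from that receiver attains \eqref{eq:cut} whenever any conference does. Otherwise Theorem~\ref{thm:inf} applies, and no finite number of rounds suffices.

\subsection{An Example for Theorem~\ref{thm:inf}}
Consider the binary skew-symmetric channel \cite{HP}. If $X=0$, then $Y_1=0$ and $Y_2$ is a fair bit. If $X=1$, then $Y_2=1$ and $Y_1$ is a fair bit. This channel is indecomposable.

\begin{corollary}
Let $C_{12}=C_{21}=C$ and $C^*=\frac14\log\frac43\approx0.104$. Then
\[
\Ca_\infty=\tfrac34\log\tfrac43+C\quad\text{if and only if}\quad C\le C^* .
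\]
As $C\uparrow C^*$, the least number of rounds that achieves this rate is $\Theta((C^*-C)^{-1/2})$. At $C=C^*$ no finite number achieves it.
\end{corollary}
\begin{IEEEproof}
We have $I_1(p)=I_2(1-p)=h(p/2)-p$, so $\mP_{1/2}=\{\frac12\}$ and $I_1(\frac12)=\frac34\log\frac43$. Further,
\[
J_1(t)=J_2(1-t)=\frac{\log e}{t(2-t)},
\]
and $J_1>J_2$ on $(0,\frac12)$. Proposition~\ref{prop:bin} gives
\[
F_\infty(\tfrac12)=\int_0^{1/2}\frac{\log e}{2-t}\,dt=\log\tfrac43 .
\]
By Theorem~\ref{thm:char}, it remains to show that $F_\infty(\frac12)-F_K(\frac12)=\Theta(K^{-2})$.

Define $a$ on $[0,\frac12]$ by $a(0)=a'(0)=0$ and
\[
a''(t)=(J_2-J_1)(\tfrac12+t)=\frac{2t\log e}{(\frac14-t^2)(\frac94-t^2)}.
\]
It is convex, increasing and continuous, and $c_1t^3\le a(t)\le c_2t^3$ for some positive constants $c_1,c_2$. Let $d_k(q)=(q-\frac12)^+$ for odd $k$, and $d_k(q)=(\frac12-q)^+$ for even $k$. Up to an affine function, $A_{j(k)}=-a\circ d_k$. So term $k$ of \eqref{eq:loss} equals
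\[
\E\big[a(d_k(P_k))-a(d_k(P_{k-1}))\big].
\]

\emph{Lower bound.} Let $\Lambda_k=\E[d_k(P_k)|V^{k-1}]-d_k(P_{k-1})\ge0$. By Jensen's inequality and the bound $a(u+v)-a(u)\ge a(v)$, term $k$ is at least $a(\E\Lambda_k)$. The function $d_k(q)$ differs from $\frac12|q-\frac12|$ by an affine function, so the sum $\sum_k\E\Lambda_k$ telescopes to $\frac14$. The total is therefore at least $c_1/(64K^2)$.

\emph{Upper bound.} Let $t_0=0$ and $t_k=1/m_k$, where $m_k=K+2-k$. Use the martingale that stops at $0$ or $1$ and otherwise moves as follows:
\begin{itemize}
\item in an odd step, from $\frac12-t_{k-1}$ to $0$ or $\frac12+t_k$;
\item in an even step, from $\frac12+t_{k-1}$ to $1$ or $\frac12-t_k$.
\end{itemize}
It ends at a vertex because $t_K=\frac12$. Let $\sigma_k$ be the probability that step $k$ moves to the second alternative. For $k\ge2$ and $m=m_k$,
\[
\frac{\sigma_k}{\sigma_{k-1}}=\frac{\frac12-t_{k-1}}{\frac12+t_k}=\frac{(m-1)m}{(m+1)(m+2)}\le\Big(\frac m{m+1}\Big)^4 .
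\]
Hence $\sigma_k\le(m_k/(K+1))^4$. Term $k$ equals $\sigma_ka(t_k)\le c_2m_k/(K+1)^4$, and these terms sum to at most $c_2/(K+1)^2$.
\end{IEEEproof}

For comparison, a numerical evaluation gives $F_2(\frac12)\approx0.373$. So two-step conferences meet the cut-set bound only up to $C\approx0.061$.

\section{The Value of a Single Round}
\label{sec:one}
The gaps in the last example shrink as $K$ grows. On other channels one round can account for nearly all of the capacity.

\begin{theorem}
\label{thm:one}
For every $K\ge1$ and $\delta>0$, there are a binary-input discrete memoryless broadcast channel and link capacities $C_{12}=C_{21}$ such that $\Ca_K\le\delta$ and $\Ca_{K+1}=1$.
\end{theorem}

The construction hides the input at the end of a pointer chase. Pointer chasing and round elimination come from communication complexity \cite{NW,MNSW}, and related sources separate rounds in secret key generation \cite{BGGS,GS}. Here the converse must hold for every codebook. We achieve this by comparing with a product measure, in the spirit of \cite{HLPS}.

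\subsection{The Channel and the Coding Strategy}
Let $d=K-1$, and let $N$ be a large power of two. Each channel use labels a complete $N$-ary tree of depth $d$. Every internal node gets a pointer to one of its children. The pointers at depth $t$, $0\le t<d$, are given to the listener of round $t+1$. Every leaf gets two bits, one for each receiver.

Following the pointers from the root leads to a leaf $L$. All labels are independent and uniform, except that the two bits at $L$ sum to $X$ modulo 2. The output $Y_j$ consists of all labels given to $R_{xj}$. Set $C_{12}=C_{21}=c=d\log N+1$.

With $K+1$ rounds the transmitter sends uncoded bits. The pointer at depth $t$ on the path to $L$ is announced in round $t+2$. The speaker of round $K$ knows $L$, and it also sends its bit at $L$. The listener recovers $X$ and returns it in round $K+1$. Hence $\Ca_{K+1}=1$.

\subsection{Converse Proof}
Consider a $K$-round code. The last speaker, $R_{xj}$, must decode from $Y_j^n$ and $\Pi=W^d$. Let $\alpha_i$ be its bit at the leaf $L_i$ of channel use $i$, and let $\beta_i$ be the other receiver's bit there.

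\subsubsection{Removing the Codebook}
Let $P_x$ be the law of the outputs given $X^n=x$. Let $P_0$ be the law under which all labels are independent and uniform. The density of $P_x$ with respect to $P_0$ is $2^n\mathbf 1\{\alpha^n\oplus\beta^n=x\}$.

Fixing $L^n$ and $\Pi$ restricts $(Y_1^n,Y_2^n)$ to a product set. So under $P_0$ the two outputs are independent given $(\Pi,L^n)$. The divergence between the laws of $(Y_j^n,\Pi,L^n)$ under $P_x$ and $P_0$ is therefore
\[
n+\E_{P_x}\log P_0(\beta^n|\Pi,L^n)\le n-H_{P_x}(\beta^n|\Pi,L^n)=I_{P_x}(\beta^n;\Pi|L^n).
\]
Since $P_0$ does not depend on $x$,
\begin{equation}
\label{eq:rem}
I(M;Y_j^n,\Pi)\le\max_xI_{P_x}(\beta^n;\Pi|L^n).
\end{equation}
From now on we fix $x$ and work under $P_x$.

\subsubsection{Reduction to One Channel Use}
Let $D_i=(L_i,\beta_i)$ and $E_i=(D_l)_{l\ne i}$. Put $B_i=I(Y_{1,i},Y_{2,i};\Pi,E_i)$. The channel uses are independent, also given $D^n$, so
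\begin{align}
I(\beta^n;\Pi|L^n)&\le\sum_iI(\beta_i;\Pi,E_i|L_i),\label{eq:sum}\\
\sum_iB_i&\le\sum_i\big[H(D_i)+I(Y_{1,i},Y_{2,i};\Pi|D^n)\big]\le nc+H(\Pi)\le3cn.\label{eq:B}
\end{align}
Given $D_l$, the two outputs of use $l$ are independent. Thus $\Pi$ is a $d$-round conference on use $i$ alone, with public randomness $E_i$, and with the other outputs acting as private randomness.

\subsubsection{Round Elimination}
Fix $i$, and write $U^t=(E_i,W^t)$. Let $v_t$ be the node at depth $t$ on the path to $L_i$. Let $S_t=(S_t^1,S_t^2)$ be the two receivers' labels in the subtree rooted at $v_t$. The law $\mu_t$ of $S_t$ given $v_t$ does not depend on $v_t$. Let $\varepsilon_t$ be the total variation distance between the law of $(U^t,v_t,S_t)$ and the product of the law of $(U^t,v_t)$ with $\mu_t$. Then $\varepsilon_0=0$. We show that
\begin{equation}
\label{eq:rec}
\varepsilon_{t+1}\le4\varepsilon_t+\sqrt{B_i/N}.
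\end{equation}

Let $s$ be the speaker and $r$ the listener of round $t+1$. Given $v_t$, the labels outside the subtree act as further private randomness. Hence
\[
W_{t+1}-(U^t,v_t,S_t^s)-S_t^r
\]
is a Markov chain. Form a hybrid law that keeps the law of $(U^{t+1},v_t,S_t^s)$ and redraws $S_t^r$ from $\mu_t(\cdot|S_t^s)$. By the Markov chain, its distance from the true law can be computed on $(U^t,v_t,S_t)$. There both laws are within $\varepsilon_t$ of the product law, so the distance is at most $2\varepsilon_t$.

The pointer at $v_t$ belongs to the listener. Under the hybrid law it is uniform and independent of $(U^{t+1},v_t,S_t^s)$. Given $v_t$, the speaker's labels in the $N$ child subtrees are independent. Under the hybrid law, $S_{t+1}^r$ is drawn from $\mu_{t+1}(\cdot|S_{t+1}^s)$ independently of $U^{t+1}$. Under that law, therefore,
\[
I(U^{t+1};S_{t+1}|v_{t+1})=I(U^{t+1};S^s_{t+1}|v_{t+1})\le\frac1NI(U^{t+1};S_t^s|v_t)\le\frac{B_i}N .
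\]
By Pinsker's inequality, the hybrid law of $(U^{t+1},v_{t+1},S_{t+1})$ is within $\sqrt{B_i/N}$ of the product of its marginal on $(U^{t+1},v_{t+1})$ with $\mu_{t+1}$. Returning to the true law costs $2\varepsilon_t$ for the joint law and $2\varepsilon_t$ for the marginal. This proves \eqref{eq:rec}.

It follows that $\varepsilon_d\le4^d\sqrt{B_i/N}$. Now $v_d=L_i$, the bit $\beta_i$ is uniform under $\mu_d$, and $1-h(q)\le2|q-\frac12|$. So $I(\beta_i;\Pi,E_i|L_i)\le2\varepsilon_d$. Combining \eqref{eq:rem}--\eqref{eq:B} with Fano's inequality and the concavity of the square root, we get
\[
\Ca_K\le2\cdot4^d\sqrt{3(d\log N+1)/N}.
\]
This is less than $\delta$ for large $N$. \tend

\begin{remark}
The converse uses only the decoder of $R_{xj}$. The same separation therefore holds for a private message to that receiver.
\end{remark}

\section{Conclusions}
\label{sec:con}
Unlike conferencing encoders, conferencing decoders cannot be limited to any fixed number of rounds. Any one round can be worth an arbitrarily large factor, and a channel with binary input and outputs already needs unboundedly many. On indecomposable channels, both receiver cuts can be met exactly when the receivers can take turns decoding layers, and the function $F_K$ says when this is possible.

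We have not found the capacity beyond that range. There Theorem~\ref{thm:bounds}(b) shows that the receiver cuts cannot both be met, but it leaves a gap to the inner bound. Closing the gap would require knowing how best to mix decoded layers with descriptions of the noise. The case of three or more receivers also remains open, since our single-letter step is specific to two.

\appendices
\section{Proof of Lemma~\ref{lem:F}}
\label{app:F}
(a) Let $F_K^{(j)}$ be the optimal rate when $R_{xj}$ decodes the first layer, so that $F_K=F_K^{(1)}$. By \eqref{eq:mart},
\[
F_1^{(j)}=I_j,\qquad F_{K+1}^{(j)}=I_j+\mathrm{env}\big(F_K^{(3-j)}-I_j\big),
\]
where $\mathrm{env}$ denotes the upper concave envelope. The envelope of a continuous function on the simplex is continuous. It is attained by a mixture of at most $|\mX|$ points, by the Fenchel--Eggleston theorem. The claim follows by induction.

(b) Inserting an empty first layer shows that $F_K^{(1)}$ and $F_K^{(2)}$ both increase to $F_\infty$. Each $F^{(j)}_K-I_j$ is concave by the recursion, and so is its limit $F_\infty-I_j$. Now let $F$ be as in the lemma. By \eqref{eq:mart} and Jensen's inequality, layer $k$ contributes at most $\E[F(P_{k-1})-F(P_k)]$. Summing gives $\rho\le F(p)$.

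(c) If $p_n\to p$, we can write $p_n=(1-t_n)p+t_nr_n$ with distributions $r_n$ and $t_n\to0$. Given a layering of $X\sim p_n$, generate the mixture indicator $Z$ from $X$ alone. Conditioned on $Z$, the tuple $V^K$ is a layering for $p$ or for $r_n$. Hence
\[
\rho\le\sum_k\big[I(V_k;Z|V^{k-1})+I(V_k;Y_{j(k)}|V^{k-1},Z)\big]\le h(t_n)+F_K(p)+t_n\log|\mX|.
\]
The error term does not depend on $K$, which proves the claim. \tend

\section{Proof of Lemma~\ref{lem:ind}}
\label{app:ind}
This is a form of the hypercontractivity of indecomposable pairs \cite{AG}. We give a direct proof.

Fix $x$, let $\mu=p(\cdot,\cdot|x)$, and let $\mu_0$ be its smallest positive value. By connectedness, the quadratic form $\E\Var(\phi|Y_1)+\E\Var(\phi|Y_2)$ vanishes only for functions $\phi$ that are constant on the support of $\mu$. It is therefore at least $\gamma\Var(\phi)$ for some $\gamma>0$.

Let $\nu=f\mu$ be a probability distribution, and measure divergences in nats. Since $f\le1/\mu_0$,
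\[
D(\nu\|\mu)\le\E_\mu(f-1)^2\le\frac4{\mu_0}\E_\mu(\sqrt f-1)^2\le\frac8{\mu_0}\Var_\mu(\sqrt f).
\]
Divergence dominates squared Hellinger distance, so
\[
D(\nu\|\nu_{Y_1}\mu_{Y_2|Y_1})\ge\E_\mu\Big(\sqrt f-\sqrt{\E_\mu[f|Y_1]}\Big)^2\ge\E_\mu\Var_\mu(\sqrt f|Y_1).
\]
The same holds with the indices exchanged. Now let $U$ be jointly distributed with $(Y_1,Y_2)\sim\mu$, take $\nu$ to be the law given $U=u$, and average over $u$. With $\kappa=\max_x8/(\gamma\mu_0)$, we obtain
\begin{equation}
\label{eq:sl}
I(U;Y_1,Y_2)\le\kappa\big[I(U;Y_2|Y_1)+I(U;Y_1|Y_2)\big].
\end{equation}

Next condition on $X^n=x^n$, so that the output pairs are independent. Put $U_i=(\Pi,Y_1^{i-1},Y_2^{i-1})$. Then
\[
H(\Pi)=\sum_iI(U_i;Y_{1,i},Y_{2,i}),\qquad
H(\Pi|Y_1^n)=\sum_iI(\Pi;Y_{2,i}|Y_1^n,Y_2^{i-1})\ge\sum_iI(U_i;Y_{2,i}|Y_{1,i}),
\]
and symmetrically for $H(\Pi|Y_2^n)$. Apply \eqref{eq:sl} to each $i$ and average over $x^n$. \tend

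\end{document}
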